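\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{claim}[theor]{Claim}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\def\R{{\mathbb R}}
\def\cls{{\mathcal A}(R,S)}
\def\mr{\bar\nu(R,S)}
\def\one{{\mathbf 1}}
\newcommand{\rk}{{\rm rk\,}}
\newcommand{\row}{{\rm Row}}
\newcommand{\spn}{{\rm span\,}}

\title{The maximum rank of $0/1$ matrices\\ with prescribed row and column sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cls$ be the class of $0/1$ matrices with row sum vector $R$ and column sum vector $S$. We show that a matrix of maximum real rank in $\cls$ can be found in deterministic polynomial time. In particular, one can decide in polynomial time whether the class contains an invertible matrix. For equal row sums and arbitrary column sums we give a closed formula for the maximum. The proof combines switchings, which bring an optimal matrix to a normal form, with an exact computation of a sum of squared minors.
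\end{abstract}

\noindent
{\small {\bf AMS 2020 Classification:} primary: 05B20, 15A03, 15B34;
secondary: 05C50, 05C07, 68Q25}

\section{Introduction}

Matrices of zeros and ones with prescribed line sums are a classical object of combinatorial matrix theory. They encode bipartite graphs with given degrees, as well as set systems with given block sizes and replication numbers. For integer vectors $R=(r_1,\dots,r_m)$ and $S=(s_1,\dots,s_n)$, denote by $\cls$ the class of all $m\times n$ $0/1$ matrices with row sums $R$ and column sums $S$. Gale \cite{Gale} and Ryser \cite{Ry57} characterized the non-empty classes. Much of the subsequent theory asks for the extreme values of a matrix parameter on a given class; see Brualdi's survey \cite{Br80} and monograph \cite{Br06}. Throughout the paper the class is non-empty and $R$, $S$ are non-increasing.

For the term rank, that is, the largest number of ones no two of which share a line, the answer has long been known. Ryser \cite{Ry58} proved that its maximum on $\cls$ equals
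$$
 \min_{0\leq e\leq m,\ 0\leq f\leq n}\Big(ef+e+f+\sum_{i>e}r_i-\sum_{j\leq f}s_j\Big).
$$
The minimum was found by Haber \cite{Haber}, and Ryser's formula was extended to the $t$-term rank in \cite{BKMS}.

Much less is known about the ordinary rank, taken over $\R$ and denoted by $\rk$. Houck and Paul \cite{HP} showed that for $0<d<n$ there is an invertible $n\times n$ $0/1$ matrix with all line sums $d$, except when $(n,d)=(4,2)$. The minimum rank in these regular classes was studied by Brualdi, Manber and Ross \cite{BMR}. Their typical rank is also well understood. Invertibility with high probability was proved by Cook \cite{Cook} for large $d$, and by Huang \cite{Huang} and M\'esz\'aros \cite{Mes} for fixed $d\geq 3$. For trees with a given degree sequence, the extreme ranks were found in \cite{MJ}. In that setting the rank is determined by the matching number.

In this paper we consider the general problem of determining
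$$
 \mr:=\max\{\rk A:\ A\in\cls\}
$$
(see \cite{Br80,Br06} for background). To our knowledge, neither a formula nor an efficient algorithm was known, even for deciding whether a square class contains an invertible matrix. Ryser's formula gives an upper bound, but it ignores cancellations and can be far from the truth. For instance, take $2r$ rows of sum $r$, $r$ columns of sum $2r-1$, and $r$ columns of sum $1$. The maximum term rank is $2r$, while $\mr=r+1$ by Theorem~\ref{th: regular} below. Our main result solves the problem algorithmically for all margins.

\begin{theor}\label{th: main}
There is a deterministic algorithm which, given $R$ and $S$, computes $\mr$ and a matrix $A\in\cls$ of this rank in time polynomial in $m+n$.
\end{theor}

It is essential here that only the margins are prescribed. If some positions are also required to be zero, then the existence of an invertible matrix becomes NP-complete (Remark~\ref{r: hard}). The degree of the polynomial in Theorem~\ref{th: main} is large, and we do not obtain a closed formula for general $R$ and $S$. We do obtain one when $R$ is constant, that is, for incidence matrices of uniform hypergraphs with given degrees and with repeated edges allowed.

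\begin{theor}\label{th: regular}
Let $R=(r,\dots,r)$. Set
$$
 q=|\{j:\ 0<s_j<m\}|\quad\mbox{ and }\quad t=\sum_{j>r}s_j,
$$
and assume that $q>0$ (otherwise all rows coincide). Then
$$
 \mr=\min(m,\,q,\,t+1),
$$
with one exception: if $m=q=4$ and the four non-constant columns all have sum $2$, then $\mr=3$.
\end{theor}

For a square regular class one has $t=d(n-d)\geq n-1$, so Theorem~\ref{th: regular} contains the theorem of Houck and Paul.

Both proofs use switchings. Recall that a {\it switching} (or interchange) replaces one of the submatrices
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
by the other. A switching in rows $i$ and $l$ preserves the subspace spanned by the sum of these two rows and by all the other rows. Its effect on the rank is therefore governed by null vectors. This was used by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} to bound the corank of random regular digraphs, and Lemma~\ref{l: switch} below is their rank-increment argument.

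We use the same subspace to show that a one can be moved from a heavy row to a much lighter row without loss of rank. This allows us to relax the row sums without changing the maximum. In the relaxed family, some optimal matrix has a normal form in which all partial line sums are prescribed up to a bounded error. Such matrices can be generated by a procedure that distinguishes only boundedly many kinds of rows and columns.

There may still be exponentially many matrices in normal form. However, we can compute the sum of the squares of their minors of a given order, with positive multiplicities, and this sum is positive exactly when one of the minors is non-zero. This step borrows several known devices:
\begin{itemize}
\item grouping interchangeable lines, as in the counting algorithm of Miller and Harrison \cite{MH};
\item classifying paths by the colours of their ends, as in algorithms for graphs of bounded clique-width \cite{EGW};
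\item summing squared determinants by dynamic programming, as in \cite{BCKN}.
\end{itemize}
To pass from the value $\mr$ to an optimal matrix we use the following result.

\begin{theor}[Geelen \cite{Gee}]\label{th: geelen}
Let $L$ be a matrix whose entries are rational numbers and indeterminates, each indeterminate occurring in one entry only. Then one can find, in deterministic polynomial time, integer values of the indeterminates for which the rank of $L$ is as large as possible.
\end{theor}

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and $d^-=\max(-d,0)$. The coordinate vectors are denoted by $e_j$, the vector of ones by $\one$, and the $i$-th row of a matrix by $\row_i$. A {\it line} is a row or a column. We start with a simple observation about rank one perturbations.

\begin{claim}\label{c: four}
Let $B,U,V$ be real matrices of the same size. Assume that $U=uv^T$ and $V=uw^T$, or that $U=vu^T$ and $V=wu^T$, for some vectors $u,v,w$. Then one of the matrices $B+U$, $B+V$, $B+U+V$ has rank at least $\rk B$.
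\end{claim}

\begin{proof}
By transposition it is enough to treat the first case. Expand a minor $\Delta$ of $B+uv^T$ by multilinearity in the columns. The terms with two columns proportional to $u$ vanish, so the minor is an affine function of $v$. Hence
$$
 \Delta(B)=\Delta(B+U)+\Delta(B+V)-\Delta(B+U+V).
$$
Apply this to a non-zero minor of $B$ of order $\rk B$.
\end{proof}

Given a $0/1$ matrix $B$ and two indices $i\neq l$, let $J$ be the set of columns in which rows $i$ and $l$ differ, and put
$$
 \delta=\row_i-\row_l,\qquad F=\spn\{(\row_h)_{h\neq i,l},\ \row_i+\row_l\}.
$$
The row space of $B$ is $F+\R\delta$. A {\it redistribution} of rows $i$ and $l$ exchanges their entries in some of the columns from $J$. It preserves $F$ and the column sums, and it can replace $\delta$ by any vector that equals $\pm1$ on $J$ and vanishes elsewhere. The next lemma is the argument of \cite[Lemma~3.1]{LLTTY}, in the form we need.

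\begin{lemma}\label{l: switch}
Assume that $y_i\neq y_l$ for some $y\in\ker B^T$. Then no redistribution of rows $i$ and $l$ decreases the rank. If, in addition, these rows have equal sums and some $x\in\ker B$ is non-constant on $J$, then some switching in these rows increases the rank.
\end{lemma}

\begin{proof}
The relation $y^TB=0$ gives $(y_i-y_l)\delta\in F$. Thus the row space of $B$ is $F$, which proves the first assertion. Under the additional assumptions $\delta$ takes both signs on $J$, so there are $j,j'$ with $\delta_j=1$, $\delta_{j'}=-1$ and $x_j\neq x_{j'}$. The switching in columns $j,j'$ replaces $\delta$ by $\delta-2(e_j-e_{j'})$. This vector is not orthogonal to $x$, and so it does not belong to $F$.
\end{proof}

We now consider redistributions that change the row sums.

\begin{lemma}\label{l: transfer}
Assume that the sum of row $i$ exceeds the sum of row $l$ by $h\geq3$. Then there is a redistribution of these rows which decreases the first sum by one, increases the second by one, and does not decrease the rank. It can be found in polynomial time.
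\end{lemma}

\begin{proof}
Obtain $\delta'$ from $\delta$ by changing one coordinate from $1$ to $-1$. The coordinates of $\delta'$ add up to $h-2>0$, and both signs occur among them. If $\delta\in F$ or $\delta'\notin F$, then $\delta'$ gives the required redistribution.

Otherwise there is $x\in F^\perp$ with $\langle x,\delta\rangle\neq0=\langle x,\delta'\rangle$. If $x$ were equal to a constant $c$ on $J$, we would have $ch\neq0=c(h-2)$, which is impossible. Hence there are $j,j'$ with $\delta'_j=1$, $\delta'_{j'}=-1$ and $x_j\neq x_{j'}$. The vector $\delta'-2(e_j-e_{j'})$ is not in $F$, and it gives the required redistribution. Thus it suffices to compute the ranks of at most $n^2+1$ candidates.
\end{proof}

\begin{rem}\label{r: two}
The lemma fails for $h=2$. The vertex--edge incidence matrix of a triangle with a pendant edge is invertible and has row sums $(3,2,2,1)$ and column sums $2$. On the other hand, a $4\times4$ matrix with all line sums $2$ is the incidence matrix of a $4$-cycle or of two double edges, so it has rank $3$ or $2$.
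\end{rem}

For this reason rows with equal sums have to be treated together. The maximal intervals of $[m]$ on which $r_i$ is constant will be called {\it bands}. We denote them by
$$
 I_a=\{b_{a-1}+1,\dots,b_a\},\quad a\in[k],\qquad\mbox{where }\ 0=b_0<b_1<\dots<b_k=m.
$$
For an $m\times n$ $0/1$ matrix $B$ with column sums $S$, the {\it excess} of row $i$ is $d_i=\sum_jB_{ij}-r_i$. The excesses add up to zero.

\begin{definition}
An $m\times n$ $0/1$ matrix with column sums $S$ is {\it admissible} if
\begin{equation}\label{eq: adm}
 \sum_{i\leq b_{a-1}}d_i\ \geq\ \sum_{i\in I_a}d_i^-\qquad\mbox{for every } a\in[k].
\end{equation}
\end{definition}

In words, every deficit is covered by a surplus in strictly earlier bands. All matrices in $\cls$ are admissible. The next lemma shows that the maximum rank of an admissible matrix is still $\mr$.

\begin{lemma}\label{l: restore}
Given an admissible matrix $B$, one can find in polynomial time a matrix $A\in\cls$ with $\rk A\geq\rk B$.
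\end{lemma}

\begin{proof}
Suppose that $B\notin\cls$. Let $l$ be the first index with $d_l<0$, and let $l\in I_a$. By \eqref{eq: adm} there is $i\leq b_{a-1}$ with $d_i>0$. Since $r_i>r_l$, the sum of row $i$ exceeds the sum of row $l$ by at least $3$, and we apply Lemma~\ref{l: transfer}.

The new matrix is admissible. Indeed, all excesses in the bands preceding $I_a$ are still non-negative, for $I_a$ both sides of \eqref{eq: adm} drop by one, and for later bands neither side changes. The sum of the absolute values of the excesses drops by two. After at most $mn$ repetitions we arrive in $\cls$.
\end{proof}

To describe the normal form, define for an admissible matrix $B$
$$
 z_{ja}=\min(s_j,b_a)-\sum_{i\leq b_a}B_{ij}\quad(0\leq a\leq k),\qquad
 P_i(f)=\sum_{j\leq f}B_{ij}\quad(0\leq f\leq n).
$$
Note that $z_{ja}\geq0$ and $z_{j0}=z_{jk}=0$.

\begin{lemma}\label{l: normal}
There is an admissible matrix $B$ of rank $\mr$ such that
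\begin{itemize}
\item[{\rm (i)}] $z_{ja}\leq1$ for all $j$ and $a$;
\item[{\rm (ii)}] $|P_i(f)-P_l(f)|\leq2$ for all $f$, whenever $i$ and $l$ lie in the same band.
\end{itemize}
\end{lemma}

\begin{proof}
Among the admissible matrices of rank $\mr$, choose $B$ for which the pair
$$
 \Big(\sum_{j,a}z_{ja},\ \ \sum_{i,f}P_i(f)^2\Big)
$$
is lexicographically smallest. By Lemma~\ref{l: restore}, every admissible matrix with a smaller pair has rank less than $\rk B$. If (i) or (ii) fails, we shall find $U,V$ as in Claim~\ref{c: four} such that $B+U$, $B+V$ and $B+U+V$ are all admissible and have smaller pairs. This contradicts the claim.

Suppose that $z_{ja}\geq2$. Then column $j$ has two zeros among the first $b_a$ rows and two ones among the remaining rows. Pair the ones with the zeros, and let $U$ and $V$ move each of these ones to the position of its zero. Both are of the form $ve_j^T$.

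Consider such a move from a row $l$ to a row in an earlier band. No left-hand side in \eqref{eq: adm} decreases. A right-hand side can increase only for the band containing $l$, and only by one, and for this band the left-hand side increases by one. So the move preserves admissibility. It also decreases $z_{ja}$ and increases none of the other $z$'s. This proves (i).

Suppose now that $i,l$ lie in the same band and that $D=P_i-P_l$ satisfies $D(f_0)\geq3$. For $h\in\{2,3\}$ let $K_h=\{u_h,\dots,w_h\}$ be the maximal interval of $[n]$ which contains $f_0$ and on which $D\geq h$. Then $K_3\subset K_2$. Since $D(0)=0$ and $D$ changes by at most one at each step, it passes from $h-1$ to $h$ at column $u_h$. If $w_h<n$, it passes from $h$ to $h-1$ at column $w_h+1$. In particular, all these columns are distinct.

Let $U_h$ exchange the entries of rows $i$ and $l$ in column $u_h$ and, if $w_h<n$, in column $w_h+1$. This perturbation has the form $(e_i-e_l)v^T$. It preserves $P_i+P_l$ and all the $z$'s, subtracts $2$ from $D$ on $K_h$, and leaves $D$ unchanged elsewhere.

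Apply $U_2$, $U_3$, or both. Wherever $D$ changes, either a value at least $2$ is decreased by $2$, or a value at least $3$ is decreased by $4$. In both cases $|D|$ strictly decreases. As $2(P_i^2+P_l^2)=(P_i+P_l)^2+D^2$, the second coordinate of our pair decreases.

Finally, $d_i+d_l$ is unchanged and $|d_i-d_l|=|D(n)|$ does not increase. By convexity $d_i^-+d_l^-$ does not increase, while the left-hand sides in \eqref{eq: adm} are unchanged. Thus all three matrices are admissible, and (ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{th: main}}

We first show that the rank can be maximized over any family of matrices generated by a procedure which sees the lines only through boundedly many colours.

Fix disjoint finite sets of row colours and column colours. A {\it program} is a finite acyclic directed graph with a start node and a terminal node, and with an instruction on each arc. An instruction may ask to select a row of a given colour and to give it a specified new colour. It may ask the same for a column. If it selects both a row and a column, it also specifies a number $v\in\{0,1\}$, which is added to their common entry. Empty instructions are allowed.

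A {\it run} begins at the start node with the zero $m\times n$ matrix, all rows having one given colour and all columns another. It follows a directed path and carries out the instructions. Any line of the required colour may be selected, and different selections give different runs. If there is no such line, the arc cannot be used. A run is {\it complete} if it ends at the terminal node, and the resulting matrix is then called its {\it output}.

\begin{lemma}\label{l: program}
Fix an integer $g$. Given $m$, $n$ and a program with at most $g$ colours which has a complete run, one can find an output of the largest rank in deterministic time polynomial in $m+n$ and in the size of the program.
\end{lemma}

\begin{proof}
{\it Step 1: computing the largest rank.} For $p\geq1$ set
$$
 W_p=\sum_{\rm complete\ runs}\ \sum_{|I|=|J|=p}(\det B_{I,J})^2,
$$
where $B$ is the output of the run and $B_{I,J}$ is its submatrix with rows $I$ and columns $J$. There is an output of rank at least $p$ if and only if $W_p>0$. So it is enough to compute these numbers.

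Regard each step with $v=1$ as creating an edge between the selected row and column. Expanding both determinants, we get for each run
\begin{equation}\label{eq: square}
 \sum_{|I|=|J|=p}(\det B_{I,J})^2=\sum_{(M,M')}(-1)^{p-c(M,M')}.
\end{equation}
Here $(M,M')$ ranges over the ordered pairs of $p$-edge matchings in this multigraph which cover the same lines, and $c(M,M')$ is the number of cycles in their union. An edge belonging to both matchings counts as a cycle of length two.

A {\it marked run} is a run, not necessarily complete, together with two arbitrary matchings $M,M'$ among the edges created so far. Its {\it weight} is $(-1)^{|M|-c(M,M')}$. The union of $M$ and $M'$ consists of cycles and alternating paths, and the ends of the paths are the lines covered by exactly one matching. Label each end by its colour and by the matching that covers it. The {\it type} of a marked run records
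\begin{itemize}
\item the current node and the number $|M|$;
\item for each colour, the number of lines of this colour covered by neither matching, and the number covered by both;
\item for each unordered pair of labels, equal or not, the number of paths whose ends carry these labels.
\end{itemize}
Apart from the node, this is a list of $O(g^2)$ integers between $0$ and $m+n$. Hence there are polynomially many types.

To extend a marked run by one step, we choose an outgoing arc and the lines to be selected. If an edge is created, we put it in $M$, in $M'$, in both or in neither, provided that $M$ and $M'$ remain matchings. Every marked run is obtained by exactly one sequence of extensions.

An edge put in one matching closes a cycle precisely when it joins the two ends of a path. Otherwise it joins two paths, possibly trivial, into one. An edge put in both matchings joins two uncovered lines and forms a new cycle. Consequently, the available extensions, their types, and the factors by which they multiply the weight depend only on the node, on $|M|$, and on the following data: the colour of each line, the matchings covering it, and the pairing of the ends of the paths.

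For two marked runs of the same type these data differ by a permutation of the rows and of the columns. So the signed number of extensions from one type to another is well defined. It can be computed by listing the $O(mn)$ extensions along each arc for one representative of the data.

Processing the nodes in topological order, we obtain the total weight of the marked runs of each type. These integers have polynomially many digits, since a run has polynomially many steps and each step offers polynomially many choices. By \eqref{eq: square}, $W_p$ is the sum of the totals over the types at the terminal node which have $|M|=p$ and no paths.

\smallskip
{\it Step 2: finding an output.} Let $\nu$ be the largest rank. Go through the arcs and delete each one whose removal still leaves an output of rank $\nu$; this can be tested by Step~1. What remains is a single directed path. Along it, the number of lines of each colour at each moment does not depend on the selections.

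Keep the lines of each colour in a list. To select a line, go through the items of the list other than the last, and either exchange the current item with the last one or do nothing. Then select the last item and move it to the end of the list of its new colour. Attach a variable $\lambda_h\in\{0,1\}$ to each possible exchange. Every assignment $\lambda$ of these variables gives a complete run, and every complete run arises in this way. Denote the output by $B(\lambda)$.

For $x\in\R^n$, the vector $B(\lambda)x$ can be computed as follows. Store $x_j$ in the initial position of column $j$ and follow the run forwards. At the $h$-th possible exchange, replace the two stored numbers $(\xi,\eta)$ by
$$
 (\xi+\pi,\ \eta-\pi),\qquad\mbox{where }\ \pi=\lambda_h(\eta-\xi).
$$
This gives, for each step, the coordinate of $x$ at the selected column. Next store zeros in the final row lists and follow the run backwards, undoing the row exchanges by the same formula. At each step with $v=1$, add the coordinate found for that step to the number stored for the selected row. In the end the row list contains $B(\lambda)x$.

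This is a fixed sequence of polynomially many operations, linear in $x$, in which each $\lambda_h$ takes part in exactly one multiplication. Introduce an unknown for each $x_j$ and for the result of each operation. Write one linear equation for each operation, and add the equations stating that the $m$ final values are zero. Let $L(\lambda)$ be the matrix of this homogeneous system. Each $\lambda_h$ occurs in one entry only, the other entries are integers, and $\dim\ker L(\lambda)=\dim\ker B(\lambda)$ for every $0/1$ assignment.

By Theorem~\ref{th: geelen} we can find integer values of the variables which maximize the rank of $L$. Every minor of $L$ is affine in each variable. So the values can be replaced, one at a time, by $0$ or $1$ without decreasing the rank. The resulting assignment minimizes $\dim\ker B(\lambda)$, and hence $\rk B(\lambda)=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: main}]
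Deleting zero columns, we may assume that $s_j\geq1$ for all $j$. We construct a program of polynomial size, with $17$ colours, which has two properties:
\begin{itemize}
\item[(a)] every output becomes admissible after a permutation of its rows and columns;
\item[(b)] the matrix from Lemma~\ref{l: normal} is an output.
\end{itemize}
By (a), (b) and Lemma~\ref{l: restore}, the largest rank of an output is then $\mr$. Lemma~\ref{l: program} finds such an output, and Lemma~\ref{l: restore} converts it into a matrix in $\cls$ of the same rank.

A row is coloured {\it waiting}, {\it done}, or by a pair $(h,\epsilon)\in\{0,1,2\}\times\{0,1\}$; in the last case we call it {\it active}. A column is coloured {\it current}, or by a triple
$$
 (\sigma,z,\epsilon)\in\{{\rm open},{\rm closed}\}\times\{0,1\}\times\{0,1\}.
$$
The coordinate $\epsilon$ is always read modulo $2$. Initially all rows are waiting and all columns have colour $({\rm open},0,0)$. Put $\sigma_{ja}={\rm open}$ if $s_j>b_a$, and $\sigma_{ja}={\rm closed}$ otherwise.

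We describe the program as a procedure with choices. It keeps a number $E$, initially zero, and performs the following stage for $a=1,\dots,k$.

\begin{enumerate}
\item Select $|I_a|$ waiting rows, one after another, and give them the colour $(0,0)$. Set $\ell=0$.

\item For $j=1,\dots,n$ perform the following {\it turn}.
\begin{itemize}
\item Choose $\ell'\in\{\ell,\ell+1\}$ and $z,z'\in\{0,1\}$, with $z'=0$ if $a=k$. Select a column of colour $(\sigma_{j,a-1},z,a-1)$ and make it current.
\item Repeat $|I_a|$ times: choose $h\in\{0,1,2\}$ and $v\in\{0,1\}$ such that $h'=\ell+h+v-\ell'$ lies in $\{0,1,2\}$; select a row of colour $(h,j-1)$, add $v$ to its entry in the current column, and recolour the row $(h',j)$.
\item Continue only if the values of $v$ chosen in this turn add up to
\begin{equation}\label{eq: count}
 \big(\min(s_j,b_a)-z'\big)-\big(\min(s_j,b_{a-1})-z\big).
\end{equation}
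Recolour the current column $(\sigma_{ja},z',a)$ and set $\ell=\ell'$.
\end{itemize}

\item Repeat $|I_a|$ times: choose $h$, select a row of colour $(h,n)$, make it done, and assign to it the number $d=\ell+h-r_{b_a}$. Continue only if the sum of the numbers $d^-$ in this stage is at most $E$. Then add the sum of the numbers $d$ to $E$.
\end{enumerate}

The procedure has to remember only its loop indices, the current choices and a bounded number of running sums. All of them are integers of absolute value $O(mn)$. Taking their possible values as nodes, we obtain an acyclic program of polynomial size.

To prove (a), consider a complete run. The parities force each active row to be selected exactly once in each turn, and each column to be made current exactly once in each stage. Hence the output is a $0/1$ matrix. Between turns, an active row of colour $(h,\epsilon)$ contains $\ell+h$ ones. If the rows of stage $a$ are placed in the band $I_a$, then the numbers $d$ are their excesses, and the test in item 3 is exactly \eqref{eq: adm}.

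It remains to check the column sums. Note that a column may be selected in different turns in different stages. There are three kinds of turns.
\begin{itemize}
\item If $s_j>b_a$, an open column stays open, and \eqref{eq: count} equals $b_a-b_{a-1}+z-z'$. By induction, a column of colour $({\rm open},z',a)$ after stage $a$ contains $b_a-z'$ ones.
\item If $b_{a-1}<s_j\leq b_a$, an open column with $b_{a-1}-z$ ones becomes closed. By \eqref{eq: count} it then contains $s_j-z'$ ones. We say that it is closed by $j$.
\item If $s_j\leq b_{a-1}$, a closed column stays closed, and \eqref{eq: count} equals $z-z'$. So its number of ones plus the second coordinate of its colour does not change.
\end{itemize}
Each $j\in[n]$ closes exactly one column, and no column is closed twice. Since $z'=0$ in the last stage, the column closed by $j$ ends with $s_j$ ones. This proves (a).

To prove (b), let $B$ be the matrix from Lemma~\ref{l: normal}. In stage $a$ select the rows of $I_a$. In turn $j$ select column $j$, take $v=B_{ij}$ for row $i$, and put
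$$
 z=z_{j,a-1},\qquad z'=z_{ja},\qquad \ell'=\min_{i\in I_a}P_i(j).
$$
Then $\ell'\in\{\ell,\ell+1\}$. We have $z,z'\in\{0,1\}$ by (i), and $h'=P_i(j)-\ell'\in\{0,1,2\}$ by (ii). Condition \eqref{eq: count} holds by the definition of $z_{ja}$, and the test in item 3 is passed because $B$ is admissible. This gives a complete run with output $B$.
\end{proof}

\begin{rem}\label{r: hard}
Suppose that the input also includes a set of positions which must contain zeros. Then it is NP-complete to decide whether there is an invertible matrix with the given margins. Membership in NP is clear. For hardness, let $G$ be the adjacency matrix of a digraph on $N$ vertices, and allow ones only in the non-zero positions of
$$
 \begin{pmatrix}G&I&\one\\ I&I&0\\ \one^T&0&0\end{pmatrix}.
$$
Prescribe the sums $3$, $2$, $N$ in the three blocks of rows, and likewise in the three blocks of columns. All allowed ones outside $G$ are forced. So the feasible matrices are obtained by replacing $G$ with a permutation matrix $P\leq G$.

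Up to sign, the determinant of such a matrix equals that of
$\left(\begin{smallmatrix}P-I&\one\\ \one^T&0\end{smallmatrix}\right)$.
Adding the first $N$ equations shows that a null vector of the latter has last coordinate zero. Hence null vectors correspond to vectors of zero sum which are constant on the cycles of $P$. An invertible matrix therefore exists if and only if the digraph has a Hamiltonian cycle, and this is NP-complete \cite{Karp}.
\end{rem}

\section{Proof of Theorem~\ref{th: regular}}

Delete all constant columns. The remaining rows have equal positive sums, so $\one$ still lies in the column space and the rank is unchanged. The numbers $q$ and $t$ are unchanged as well. Thus we assume that $q=n$ and $0<r<n$. The exceptional case is covered by Remark~\ref{r: two}, and we exclude it from now on.

Let $w=e_1+\dots+e_r$. Every row other than $w$ has a one in the last $n-r$ columns, so at most $t$ rows differ from $w$. This gives $\mr\leq\min(m,n,t+1)$. For the lower bound we distinguish two cases.

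\medskip
\noindent{\it Case 1: $t<m$.} Since $\sum_{j\leq r}(m-s_j)=t$, there is a bipartite multigraph with $t$ edges and parts $[r]$ and $[n]\setminus[r]$, whose degrees are $m-s_j$ on the first part and $s_j$ on the second. All these degrees are positive. Choose such a multigraph with the smallest number of components.

If it were disconnected and contained a cycle (possibly a double edge), then switching an edge of the cycle with an edge of another component would merge the two components. So it is either connected or a forest. In both cases the vectors $e_{j'}-e_j$, taken over its edges $jj'$ with $j\leq r<j'$, span a space of dimension $\min(n-1,t)$. This space does not contain $w$. The $t$ rows $w+e_{j'}-e_j$, together with $m-t\geq1$ copies of $w$, form a matrix in $\cls$ of rank $\min(n,t+1)$.

\medskip
\noindent{\it Case 2: $t\geq m$.} Suppose that $\nu=\mr<\min(m,n)$. Fix a non-zero null vector $x$ of some matrix of rank $\nu$ in the class. Since $r>0$, the vector $x$ is not constant. Let $J_1$ be the set of columns where $x$ is largest, and let $J_2$ be its complement. We write a row as $(\alpha,\beta)$ according to this partition, and call two rows {\it linked} if they differ both on $J_1$ and on $J_2$. Among the matrices of rank $\nu$ in $\cls$ which annihilate $x$, choose $A$ with the largest number of linked pairs.

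By Lemma~\ref{l: switch} and the maximality of $\nu$, every $y\in\ker A^T$ takes equal values on linked rows. This has two consequences.
\begin{itemize}
\item A row $i$ which is linked to some row has no duplicate $i'$, as one sees by taking $y=e_i-e_{i'}$.
\item The graph of linked pairs is disconnected. Indeed, fix a non-zero $y\in\ker A^T$. Its coordinates add up to zero because $A\one=r\one$, so it is not constant.
\end{itemize}

No column is constant, so the rows do not all agree on $J_1$ and do not all agree on $J_2$. Hence there is a linked pair $(\alpha,\beta)$, $(\alpha',\beta')$. Let $Z$ be its component. Every row outside $Z$ is linked to neither member of the pair, so it equals $(\alpha,\beta')$ or $(\alpha',\beta)$.

Assume first that both of these vectors occur outside $Z$. By the same reasoning, every row in $Z$ equals $(\alpha,\beta)$ or $(\alpha',\beta')$. Each of the four vectors is linked to another, so each occurs exactly once. Therefore $m=4$, all column sums are $2$, and $n=2r$. Two distinct rows with equal sums differ in at least two positions, so $|J_1|,|J_2|\geq2$. As the exceptional case is excluded, we get $r\geq3$. But then the class contains the incidence matrix of $K_4$ with $r-3$ additional copies of a perfect matching. This matrix has rank $4$, a contradiction.

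Thus all rows outside $Z$ are equal to one vector $o$, which is linked to no row. Every row in $Z$ differs from $o$ on exactly one of $J_1$ and $J_2$. This splits $Z$ into two non-empty sets $Z_1$ and $Z_2$, and there are exactly $|Z_1||Z_2|$ linked pairs.

The number of ones of $A$ in the columns outside the support of $o$ is a sum of $n-r$ column sums. It is therefore at least $t\geq m>|Z|$. So some row $i\in Z$ has two ones outside this support, and it differs from $o$ in at least four positions. We take $i\in Z_1$; the argument for $Z_2$ is the same.

Since $y$ is constant on $Z$ but not on $[m]$, there is a row $l\notin Z$ with $y_l\neq y_i$. By Lemma~\ref{l: switch} and the maximality of $\nu$, the vector $x$ is constant on the columns where rows $i$ and $l$ differ. Perform any switching in these two rows. The new matrix annihilates $x$, and by Lemma~\ref{l: switch} it has rank $\nu$. Both new rows differ from $o$ on $J_1$ and agree with it on $J_2$. Hence the new matrix has $(|Z_1|+1)|Z_2|$ linked pairs, contrary to the choice of $A$. This completes the proof. \qed

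\begin{rem}
The proof of Theorem~\ref{th: main} uses real coefficients in two places. Lemma~\ref{l: transfer} needs $2$ and $h-2$ to be non-zero, and Lemma~\ref{l: program} needs a sum of squares to vanish only when all its terms do. Thus the argument does not determine the maximum rank over a fixed finite field. It also does not cover adjacency matrices of graphs with a given degree sequence, where a switching is a perturbation of rank two and Claim~\ref{c: four} does not apply.
\end{rem}

\end{document}
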